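\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SCDer}{SCDer}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
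\newcommand{\Dei}{\Delta_{\mathrm{ind}}}
\newcommand{\Ls}{L^{(s)}}
\newcommand{\Es}{E^{(s)}}
\newcommand{\half}{\tfrac12}
\newcommand{\form}{(\;\mid\;)}

\title{A short proof of the isotopy theorem\\
for extended affine Lie algebras and Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allison and Faulkner proved that Neher's construction matches isotopy classes of
centreless Lie tori with isomorphism classes of families of extended affine Lie
algebras (EALAs). We give a short proof of this theorem, including the explicit
isomorphism between the EALAs built from a Lie torus and from one of its isotopes.
We regard these two algebras as two products on the same quadratic space. The
failure of the proposed isomorphism to preserve products is then an alternating
trilinear form. It vanishes on the core for formal reasons, and on a suitable
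complement by a change of sign. No cocycle or coboundary computation is needed.
\end{abstract}

\section{Introduction}

An untwisted affine Kac--Moody algebra is obtained from a loop algebra
$\fg\otimes\F[t^{\pm1}]$ by adjoining a central element and the degree derivation.
If one shifts the degrees in each root space by an amount that is additive in the
root, then the degree derivation changes by an inner derivation, and the resulting
affine algebra is isomorphic to the original one.

Extended affine Lie algebras (EALAs) have a similar description, due to Neher
\cite{N2}, who extended a construction of Berman, Gao and Krylyuk \cite{BGK}. The
loop algebra is replaced by a centreless Lie torus $L$, and the degree derivation
by an algebra $D$ of derivations together with a cocycle $\tau$. This produces a
family of EALAs $E(L,D,\tau)=D\oplus L\oplus C$, where $C$ is the graded dual of
$D$. Shifting degrees leads to the notion of isotopy for Lie tori \cite{ABFP}. The
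main theorem of Allison and Faulkner \cite[Thms.~6.1, 6.2, Cor.~6.3]{AF} says that
two centreless Lie tori are isotopic exactly when their families are isomorphic
member by member, and that this happens as soon as one member of the first family
is isomorphic to one member of the second. Naoi \cite{Na} later obtained an
analogue for multiloop Lie algebras.

The hard part of the theorem is to show that a certain map $\chi$, from an EALA
built on $L$ to one built on an isotope of $L$, preserves products. In \cite{AF}
this is done by proving a derivation identity for an auxiliary map $\om$,
transporting $2$-cocycles from one semidirect product to another, checking a
coboundary identity on three kinds of pairs, and factoring $\chi$. Two
observations make these steps unnecessary.

First, since $\chi$ is an isometry, its defect can be written as an alternating
trilinear form $T$. The defect takes its values in $C$, so $T$ vanishes when its
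last argument is in $C^\perp=L\oplus C$, and hence when any argument is. It
therefore suffices to test $T$ on one complement of $L\oplus C$, which we are free
to choose. Second, $\chi$ sends $d-\half\om(d)$ to $d+\half\om(d)$ for $d\in D$.
On such elements the expression to be compared is even in $\om$, so $T$ vanishes
there too.

The maps $\om$ and $\chi$ are those of \cite{AF}, as is the use of $Z(L)=0$ to
control $\chi$ modulo $C$. Our proof of the other implication is a shortened form
of the one in \cite{AF}. Triangular isometries like $\chi$, and the principle that
a product is determined by its trilinear form, are familiar from the theory of
Lie algebras with invariant forms; see the double extensions of Medina and Revoy
\cite{MR} and the quadratic extensions of Kath and Olbrich \cite[\S3]{KO}. Similar
maps occur for Courant algebroids \cite{Co}. For algebras of the form
$D\oplus L\oplus C$, Chernousov, Neher and Pianzola \cite[Lemma~1.3]{CNP}
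characterize triangular automorphisms by six identities. The contribution of this
article is the use of the two observations above to avoid checking identities of
that kind.

Sections \ref{sec:EALA} to \ref{sec:isotopes} contain the definitions and three
elementary lemmas. The only results we quote about Lie tori and EALAs are those
needed to set up Neher's construction, namely (F1)--(F3), the description of the
skew-centroidal derivations, and Theorem~\ref{thm:Neher}. No result of \cite{AF} is
used. The theorem is proved in section \ref{sec:main}, and section
\ref{sec:remarks} compares our formulation with the original one.

\medskip\noindent\emph{Assumptions and notation:}
All algebras are over a field $\F$ of characteristic $0$, and $\Lm$, $\Lm'$ are
free abelian groups of finite rank. The centre of a Lie algebra $L$ is written
$Z(L)$. The \emph{support} of a graded space is the set of degrees of its nonzero
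homogeneous components. A bilinear form is \emph{graded} if two homogeneous
elements are orthogonal whenever their degrees have nonzero sum.

\section{Extended affine Lie algebras}\label{sec:EALA}

An EALA consists of a Lie algebra $E$, a nondegenerate invariant symmetric bilinear
form $\form$ on $E$, and a finite dimensional self-centralizing ad-diagonalizable
subalgebra $H\neq0$. These are subject to further axioms \cite{N2}, which play no
part in our arguments.

For $\rho\in H^*$ let $E_\rho=\{x\in E : [h,x]=\rho(h)x \text{ for } h\in H\}$, and
call $\rho$ a \emph{root} if $E_\rho\ne0$. The form is nondegenerate on $H$, so it
induces a form on $H^*$. An element $\rho\in H^*$ is \emph{isotropic} if
$(\rho\mid\rho)=0$. The \emph{core} $E_c$ is the subalgebra generated by the
spaces $E_\rho$ with $\rho$ not isotropic.

\begin{definition}
An \emph{EALA isomorphism} $E\to E'$ is a Lie algebra isomorphism that maps $H$
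onto $H'$ and multiplies the form by a nonzero scalar.
\end{definition}

\section{Lie tori}\label{sec:tori}

Let $\Delta$ be a finite irreducible root system, possibly nonreduced, with $0$
adjoined. Let $Q$ be its root lattice, and let $\Dei$ consist of $0$ and the roots
$\al$ with $\half\al\notin\Delta$. For a $Q\times\Lm$-graded space
$L=\bigoplus L_\al^\lm$, we put $L_\al=\bigoplus_\lm L_\al^\lm$ and
$L^\lm=\bigoplus_\al L_\al^\lm$.

\begin{definition}[\cite{Y,N1,ABFP}]
A $Q\times\Lm$-graded Lie algebra $L$ is a \emph{Lie $\Lm$-torus of type $\Delta$}
if the following hold.
\begin{itemize}
\item[(LT1)] $L_\al=0$ unless $\al\in\Delta$.
\item[(LT2)] (i) $L_\al^0\neq0$ for $0\ne\al\in\Dei$.

(ii) If $\al\ne0$ and $L_\al^\lm\ne0$, then $L_\al^\lm=\F e$ and
$L_{-\al}^{-\lm}=\F f$, where $\ad[e,f]$ acts on each $L_\beta$ as the scalar
$\langle\beta,\al^\vee\rangle$.
\item[(LT3)] The spaces $L_\al$ with $\al\ne0$ generate $L$.
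\item[(LT4)] The $\Lm$-support of $L$ generates $\Lm$.
\end{itemize}
A \emph{bi-isomorphism} of Lie tori is an algebra isomorphism $\ph:L\to L'$ such
that $\ph(L_\al^\lm)=(L')_{\ph_r(\al)}^{\ph_e(\lm)}$ for some group isomorphisms
$\ph_r:Q\to Q'$ and $\ph_e:\Lm\to\Lm'$.
\end{definition}

\begin{remark}\label{rem:support}
By (LT2)(i) and (LT4), the $Q\times\Lm$-support of $L$ generates $Q\times\Lm$. By
(LT1) and (LT2)(i), the nonzero elements of $\Dei$ are exactly those $\al$ in the
$Q$-support of $L$ for which $\half\al$ is not in the $Q$-support.
\end{remark}

We need the following standard facts about a \emph{centreless} Lie torus, that is,
a Lie torus $L$ with $Z(L)=0$.
\begin{itemize}
\item[(F1)] \cite[Prop.~1.2.2]{ABFP} The algebra $\fg=L^0$ is finite dimensional
and split simple, with splitting Cartan subalgebra $\fh=L_0^0$. One can identify
$\Delta$ with a root system in $\fh^*$ so that $\Dei$ is the set of roots of $\fg$
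(including $0$) and $[h,x]=\al(h)x$ for $h\in\fh$, $x\in L_\al$.
\item[(F2)] \cite[Thms.~2.2 and 7.1]{Y} There is a nondegenerate invariant
symmetric $\Lm$-graded form $\form$ on $L$, unique up to a nonzero scalar.
\item[(F3)] \cite[Prop.~3.13]{BN} There is a subgroup $\Gamma$ of $\Lm$ such that
the centroid $\Cent(L)$ has a basis $\{t^\gm\}_{\gm\in\Gamma}$ with
$t^\gm t^\delta=t^{\gm+\delta}$ and $t^\gm L^\lm\subseteq L^{\lm+\gm}$.
\end{itemize}
We fix such a form and such a basis. The form is invariant under $\ad\fh$, and each
$t^\gm$ commutes with $\ad\fh$. Hence
\begin{equation}\label{eq:Qgraded}
(L_\al\mid L_\beta)=0 \ \text{ if } \al+\beta\neq0,
\qquad\text{and}\qquad t^\gm L_\al\subseteq L_\al .
\end{equation}

\section{Neher's construction}\label{sec:construction}

In this section $L$ is a centreless Lie $\Lm$-torus of type $\Delta$. We recall the
construction of \cite{N2}, arranged so that its parameters depend only on $\Lm$ and
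$\Gamma$.

Let $\cS=\bigoplus_{\gm\in\Gamma}\cS^\gm$, where $\cS^\gm$ is the space of symbols
$t^\gm\theta$ with $\theta\in\Hom(\Lm,\F)$ and $\theta(\gm)=0$. In particular
$\cS^0=\Hom(\Lm,\F)$. This is a graded Lie algebra with
\begin{equation}\label{eq:S}
[t^{\gm}\theta,t^{\delta}\eta]
 =t^{\gm+\delta}\bigl(\theta(\delta)\eta-\eta(\gm)\theta\bigr).
\end{equation}
It acts on $L$ by
\begin{equation}\label{eq:action}
(t^\gm\theta)\,x=\theta(\lm)\,t^\gm x\qquad(x\in L^\lm).
\end{equation}
This action identifies $\cS$ with the algebra $\SCDer(L)$ of skew-centroidal
derivations of $L$ \cite{N1,N2}.

Let $\cP(L)$ be the set of pairs $(D,\tau)$ satisfying the two conditions below.
Here $C=\bigoplus_\gm C^\gm$, with $C^\gm=(D^{-\gm})^*$, is the graded dual of $D$,
on which $D$ acts by $(d\cdot f)(d')=-f([d,d'])$.
\begin{itemize}
\item[(a)] $D$ is a graded subalgebra of $\cS$, and the map $\ev:\Lm\to C^0$ given
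by $\ev(\lm)(\theta)=\theta(\lm)$ is injective.
\item[(b)] $\tau:D\times D\to C$ is a graded $2$-cocycle with $\tau(D^0,D)=0$ and
$\tau(d_1,d_2)(d_3)=\tau(d_2,d_3)(d_1)$.
\end{itemize}
The set $\cP(L)$ contains $(\cS,0)$, and it depends only on the pair
$(\Lm,\Gamma)$.

\begin{construction}\label{con:E}
For $(D,\tau)\in\cP(L)$, let $E=E(L,D,\tau)$ be the space $D\oplus L\oplus C$, and
let $H=D^0\oplus\fh\oplus C^0$. For $x_i=d_i+l_i+f_i$, define
\begin{align}
[x_1,x_2]_E&=[d_1,d_2]+\bigl([l_1,l_2]+d_1l_2-d_2l_1\bigr)\notag\\
&\qquad+\bigl(d_1\cdot f_2-d_2\cdot f_1+\sigma(l_1,l_2)+\tau(d_1,d_2)\bigr),
\label{eq:product}\\
(x_1\mid x_2)&=(l_1\mid l_2)+f_1(d_2)+f_2(d_1),\label{eq:form}
\end{align}
where $\sigma(l_1,l_2)\in C$ is given by $\sigma(l_1,l_2)(d)=(dl_1\mid l_2)$. We
grade $E$ by $Q\times\Lm$, using the grading of $L$ and placing $D^\gm$ and $C^\gm$
in degree $(0,\gm)$. Thus $H=E_0^0$.
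\end{construction}

\begin{theorem}[{\cite[Thm.~6]{N2}}]\label{thm:Neher}
Each $E(L,D,\tau)$, with this form and this subalgebra $H$, is an EALA. Every EALA
is isomorphic to one of this kind.
\end{theorem}

The indexed set $\{E(L,D,\tau)\}_{(D,\tau)\in\cP(L)}$ is the \emph{family} of $L$.
The families of $L$ and $L'$ are \emph{bijectively isomorphic} if there is a
bijection $\cP(L)\to\cP(L')$ under which corresponding members are isomorphic as
EALAs.

\begin{remark}\label{rem:transport}
Bi-isomorphic centreless Lie tori have bijectively isomorphic families, by
transport of structure. Indeed, a bi-isomorphism $\ph:L\to L'$ maps $\fh$ onto
$\fh'$ and, by (F2), multiplies the form by some $a\in\F^\times$. The map
$d\mapsto d'=\ph d\ph^{-1}$ carries $\SCDer(L)$ onto $\SCDer(L')$, with degrees
matched by $\ph_e$. Given $(D,\tau)$, let $D'$ be the image of $D$, and put
$f'(d')=af(d)$ for $f\in C$ and $\tau'(d_1',d_2')=\tau(d_1,d_2)'$. Then
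$(D,\tau)\mapsto(D',\tau')$ is a bijection $\cP(L)\to\cP(L')$. The map
$d+l+f\mapsto d'+\ph(l)+f'$ respects each term of \eqref{eq:product}, multiplies
\eqref{eq:form} by $a$, and maps $H$ onto $H'$. In particular, the choice of form
on $L$ does not affect the family up to bijective isomorphism (compare
\cite[\S1.2]{CNP}).
\end{remark}

We identify $(\al,\lm)\in Q\times\Lm$ with the linear form
$\theta+h+f\mapsto\al(h)+\theta(\lm)$ on $H$, and denote it by $\al+\lm$. By (a),
this embeds $Q\oplus\Lm$ in $H^*$.

\begin{lemma}\label{lem:roots}
Let $E=E(L,D,\tau)$.
\begin{itemize}
\item[\textup{(i)}] $E_{\al+\lm}=E_\al^\lm$, and the roots of $E$ generate the
group $Q\oplus\Lm$.
\item[\textup{(ii)}] $\Lm$ is the set of isotropic elements of $Q\oplus\Lm$.
\item[\textup{(iii)}] Projection onto $L$ induces an isomorphism
$E_c/Z(E_c)\to L$ of $Q\times\Lm$-graded Lie algebras.
\end{itemize}
\end{lemma}

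\begin{proof}
(i) Since $\tau(D^0,D)=0$, an element $\theta\in D^0$ acts on $E^\lm$ as
$\theta(\lm)$. Since $D\fh=0$, and so $\sigma(\fh,L)=0$, an element $h\in\fh$ acts
on $E_\al^\lm$ as $\al(h)$. Finally $[D^\gm,D^{-\gm}]=0$ by \eqref{eq:S}, so $C^0$
is central. This gives the root spaces, and Remark \ref{rem:support} gives the
second claim.

(ii) The form on $\fg$ is nondegenerate and invariant, so it is a nonzero multiple
of the Killing form. Hence the element $u_\al\in\fh$ that represents $\al\in Q$
satisfies $(u_\al\mid u_\al)\ne0$ unless $\al=0$. Now $\al+\lm$ is represented in
$H$ by $u_\al+\ev(\lm)$, so $(\al+\lm\mid\al+\lm)=(u_\al\mid u_\al)$.

(iii) By (i) and (ii), $E_c$ is the graded subalgebra of $L\oplus C$ generated by
the spaces $L_\al$ with $\al\ne0$. The projection $E_c\to L$ is a graded
homomorphism, and it is onto by (LT3). Its kernel $E_c\cap C$ is central in $E_c$,
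and it contains $Z(E_c)$ because $Z(L)=0$.
\end{proof}

\section{Isotopes of Lie tori}\label{sec:isotopes}

Let $L$ be a Lie $\Lm$-torus of type $\Delta$. For $s\in\Hom(Q,\Lm)$, let $\Ls$ be
the Lie algebra $L$ with the grading
\[
(\Ls)_\al^\lm=L_\al^{\lm+s(\al)} .
\]

\begin{definition}[\cite{ABFP}]
We call $s$ \emph{admissible} if $L_\al^{s(\al)}\neq0$ for $0\ne\al\in\Dei$. In
that case $\Ls$ is an \emph{isotope} of $L$. We say that $L$ is \emph{isotopic} to
a Lie torus $L'$ if $L'$ is bi-isomorphic to an isotope of $L$.
\end{definition}

\begin{lemma}\label{lem:torus}
$\Ls$ is a Lie torus if and only if $s$ is admissible.
\end{lemma}

\begin{proof}
Admissibility is (LT2)(i) for $\Ls$. The shift does not affect (LT1), (LT2)(ii) or
(LT3). It moves the support by an automorphism of $Q\times\Lm$, so (LT4) follows
from Remark \ref{rem:support}.
\end{proof}

Suppose now that $L$ is centreless and $s$ is admissible. Then $(\Ls)_0^0=\fh$. By
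\eqref{eq:Qgraded}, the form on $L$ is also graded for $\Ls$, and $t^\gm$ also has
degree $\gm$ on $\Ls$. So we may use the same form, the same group $\Gamma$ and the
same basis $\{t^\gm\}$ for both Lie tori. In particular,
\[
\cP(\Ls)=\cP(L).
\]
What changes is the action \eqref{eq:action} of $\cS$. We write $d^{(s)}$ for the
derivation by which $d\in\cS$ acts on $\Ls$.

For $\theta\in\Hom(\Lm,\F)$, let $h_\theta$ be the element of $\fh$ with
$\al(h_\theta)=\theta(s(\al))$ for $\al\in Q$. It exists and is unique because a
base of $\Delta$ is a basis of both $Q$ and $\fh^*$. Define a linear map
\[
\om:\cS\to L,\qquad \om(t^\gm\theta)=t^\gm h_\theta\in L_0^\gm .
\]

\begin{lemma}\label{lem:omega}
For $d,d'\in\cS$, we have $d^{(s)}=d-\ad\om(d)$ and $[\om(d),\om(d')]=0$ in $L$.
\end{lemma}

\begin{proof}
An element $x\in L_\al^\lm$ has $\Lm$-degree $\lm-s(\al)$ in $\Ls$. So, for
$d=t^\gm\theta$,
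\[
d^{(s)}x=\theta(\lm-s(\al))\,t^\gm x=dx-[t^\gm h_\theta,x].
\]
Also $[t^\gm\fh,t^\delta\fh]=t^{\gm+\delta}[\fh,\fh]=0$.
\end{proof}

\section{The isotopy theorem}\label{sec:main}

We first show that each member of the family of $L$ determines $L$ up to isotopy.

\begin{theorem}\label{thm:one}
Let $L$ and $L'$ be centreless Lie tori. If $E=E(L,D,\tau)$ and
$E'=E(L',D',\tau')$ are isomorphic as EALAs, then $L$ is isotopic to $L'$.
\end{theorem}

\begin{proof}
Let $\chi:E'\to E$ be an EALA isomorphism, and define $g:(H')^*\to H^*$ by
$g(\rho)=\rho\circ\chi^{-1}|_H$. Then $\chi(E'_\rho)=E_{g(\rho)}$, and $g$
multiplies the form by a nonzero scalar. By Lemma \ref{lem:roots}(i) and (ii), $g$
maps $Q'\oplus\Lm'$ onto $Q\oplus\Lm$ and $\Lm'$ onto $\Lm$. So there are
isomorphisms $\ph_r:Q'\to Q$ and $\ph_e:\Lm'\to\Lm$, and a homomorphism
$s:Q\to\Lm$, with
\[
g(\al+\lm)=\ph_r(\al)+\bigl(\ph_e(\lm)+s(\ph_r(\al))\bigr)
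\qquad(\al\in Q',\ \lm\in\Lm').
\]
Moreover $\chi(E'_c)=E_c$. By Lemma \ref{lem:roots}(iii), $\chi$ therefore induces
an isomorphism $\ph:L'\to L$ with
\[
\ph\bigl((L')_\al^\lm\bigr)=L_{\ph_r(\al)}^{\ph_e(\lm)+s(\ph_r(\al))}
=(\Ls)_{\ph_r(\al)}^{\ph_e(\lm)} .
\]
Thus $\ph_r$ matches the supports in $Q'$ and $Q$, so it maps $\Dei'$ onto $\Dei$
by Remark \ref{rem:support}. Taking $\lm=0$ and using (LT2)(i) for $L'$, we see
that $s$ is admissible. Hence $\ph$ is a bi-isomorphism of $L'$ onto the isotope
$\Ls$.
\end{proof}

For the converse, let $L$ be centreless, let $s$ be admissible, and let
$(D,\tau)\in\cP(L)=\cP(\Ls)$. The EALAs $E=E(L,D,\tau)$ and $\Es=E(\Ls,D,\tau)$
have the same underlying space $D\oplus L\oplus C$, the same form and the same
subalgebra $H$. The product $[\ ,\ ]_s$ of $\Es$ is obtained from
\eqref{eq:product} by letting $d\in D$ act on $L$ as $d^{(s)}$, also in the
definition of $\sigma$. Define
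\[
\om^\#:L\to C,\qquad \om^\#(l)(d)=(l\mid\om(d)).
\]
Since the form on $L$ is graded by $Q\times\Lm$, this map does take its values in
$C$, and it preserves degrees in $E$.

\begin{theorem}\label{thm:two}
With this notation, the map
\[
\chi(d+l+f)=d+\bigl(l+\om(d)\bigr)+\bigl(f-\om^\#(l+\half\om(d))\bigr)
\]
is an isometry and a Lie algebra isomorphism of $E$ onto $\Es$. It maps
$E_\al^{\lm+s(\al)}$ onto $(\Es)_\al^\lm$ for all $\al$ and $\lm$, and hence maps
$H$ onto $H$. In particular, $\chi$ is an EALA isomorphism.
\end{theorem}

\begin{proof}
The map $\chi$ is unitriangular and preserves the grading of $E$. So it is a
bijection on each subspace $E_\al^{\lm+s(\al)}=(\Es)_\al^\lm$. It is an isometry,
because for $x=d+l+f$ and $w=\om(d)$ we have
\[
(\chi x\mid\chi x)=(l+w\mid l+w)+2f(d)-(2l+w\mid w)=(l\mid l)+2f(d)=(x\mid x).
\]
It remains to show that the defect $B(x,y)=\chi[x,y]_E-[\chi x,\chi y]_s$ is zero.

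First, $B(x,y)\in C$. Its $D$-component is $0$, since $\chi$ preserves
$D$-components and the two products have the same $D$-component. Next, by
\eqref{eq:product}, the maps
\[
\pi(d+l+f)=d+\ad l\qquad\text{and}\qquad \pi_s(d+l+f)=d^{(s)}+\ad l
\]
are homomorphisms from $E$ and $\Es$, respectively, to $\Der(L)$. Lemma
\ref{lem:omega} gives $\pi_s\chi=\pi$, so $\pi_s(B(x,y))=0$. Thus the $L$-component
of $B(x,y)$ lies in $Z(L)=0$.

Now put
\[
T(x,y,z)=(B(x,y)\mid\chi z)=([x,y]_E\mid z)-([\chi x,\chi y]_s\mid\chi z).
\]
The form is invariant for both products, so $T$ is alternating. If
$z\in L\oplus C$, then $\chi z\in L\oplus C$ is orthogonal to $C$, and so
$T(x,y,z)=0$. Hence $T$ vanishes as soon as any one of its arguments lies in
$L\oplus C$.

The elements $d-\half\om(d)$, $d\in D$, form a complement of $L\oplus C$, and
\begin{equation}\label{eq:midpoint}
\chi\bigl(d-\half\om(d)\bigr)=d+\half\om(d).
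\end{equation}
For any $d_i\in D$ and $w_i\in\om(D)$, the $w_i$ commute in $L$, so
\eqref{eq:product} and \eqref{eq:form} give
\begin{equation}\label{eq:even}
([d_1+w_1,d_2+w_2]_E\mid d_3+w_3)
=\tau(d_1,d_2)(d_3)+(d_1w_2-d_2w_1\mid w_3)+(d_3w_1\mid w_2).
\end{equation}
The same formula holds for $[\ ,\ ]_s$, because $d_i^{(s)}$ and $d_i$ agree on
$\om(D)$ by Lemma \ref{lem:omega}. Its right side is unchanged when all three $w_i$
change sign. Taking $w_i=\half\om(d_i)$ and using \eqref{eq:midpoint}, we get
$T(d_1-w_1,d_2-w_2,d_3-w_3)=0$.

Therefore $T=0$. Since $\chi$ is onto and the form is nondegenerate, $B=0$.
\end{proof}

\begin{corollary}\label{cor:main}
For centreless Lie tori $L$ and $L'$, the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $L$ is isotopic to $L'$.
\item[\textup{(b)}] The families of $L$ and $L'$ are bijectively isomorphic.
\item[\textup{(c)}] Some member of the family of $L$ is isomorphic, as an EALA, to
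some member of the family of $L'$.
\end{itemize}
Consequently, Construction \ref{con:E} induces a bijection from isotopy classes of
centreless Lie tori onto families of EALAs up to bijective isomorphism. Every EALA
occurs, up to isomorphism, in exactly one such class of families.
\end{corollary}

\begin{proof}
If $L'$ is bi-isomorphic to $\Ls$, then Theorem \ref{thm:two} and Remark
\ref{rem:transport} give (b). Since $\cP(L)$ is nonempty, (b) implies (c). Theorem
\ref{thm:one} says that (c) implies (a). The last statement now follows from
Theorem \ref{thm:Neher}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent\emph{Comparison with the original statement:}
In \cite{AF}, $D$ is a subalgebra of $\SCDer(L)$. The pair attached to $\Ls$ is
there written $(D^{(s)},\tau^{(s)})$, and it is the image of $(D,\tau)$ under
$\psi(d)=d^{(s)}$. We have identified both $\SCDer(L)$ and $\SCDer(\Ls)$ with
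$\cS$, which turns $\psi$ into the identity. Our $\chi$ is then exactly the map of
\cite[Thm.~6.2]{AF}. That theorem also describes $\chi$ as $\Lm$-graded. This is
correct when $\Es$ carries the $\Lm$-grading inherited from $L$. For the grading
inherited from $\Ls$, the degrees shift as stated in Theorem \ref{thm:two}, since
$\chi$ is the identity on $L_\al$ for $\al\ne0$.

\medskip\noindent\emph{The choice of complement:}
As noted in \cite{AF}, $\chi=\exp(\nu)$, where $\nu(d+l+f)=\om(d)-\om^\#(l)$. Since
$\nu^3=0$, this exponential is also the Cayley transform
$(1+\half\nu)(1-\half\nu)^{-1}$. Equation \eqref{eq:midpoint} is the restriction of
this identity to $(1-\half\nu)D$.

\medskip\noindent\emph{Why the cocycle is unchanged:}
The commutativity of $\om(D)$ enters the proof of Theorem \ref{thm:two} only
through \eqref{eq:even} and the sentence after it. If one keeps the commutator
terms, the same evaluation gives
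\[
T(d_1,d_2,d_3)=\half\bigl([\om(d_1),\om(d_2)]\mid\om(d_3)\bigr),
\]
and this term would have to be added to $\tau$. It vanishes for isotopes because
$\om$ takes its values in the abelian subalgebra $\Cent(L)\fh$.

\begin{thebibliography}{ABFP}

\bibitem[ABFP]{ABFP} B.~Allison, S.~Berman, J.~Faulkner and A.~Pianzola,
\emph{Multiloop realization of extended affine Lie algebras and Lie tori},
Trans. Amer. Math. Soc. \textbf{361} (2009), 4807--4842.

\bibitem[AF]{AF} B.~Allison and J.~Faulkner,
\emph{Isotopy for extended affine Lie algebras and Lie tori}, in: Developments and
Trends in Infinite-Dimensional Lie Theory, Progr. Math. \textbf{288},
Birkh\"auser, 2011; arXiv:0709.1181.

\bibitem[BN]{BN} G.~Benkart and E.~Neher,
\emph{The centroid of extended affine and root graded Lie algebras},
J. Pure Appl. Algebra \textbf{205} (2006), 117--145.

\bibitem[BGK]{BGK} S.~Berman, Y.~Gao and Y.~Krylyuk,
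\emph{Quantum tori and the structure of elliptic quasi-simple Lie algebras},
J. Funct. Anal. \textbf{135} (1996), 339--389.

\bibitem[CNP]{CNP} V.~Chernousov, E.~Neher and A.~Pianzola,
\emph{Conjugacy of Cartan subalgebras in EALAs with a non-fgc centreless core},
arXiv:1704.08748.

\bibitem[Co]{Co} B.~Cou\'eraud,
\emph{Dissections and automorphisms of regular Courant algebroids},
arXiv:1704.07544.

\bibitem[KO]{KO} I.~Kath and M.~Olbrich,
\emph{Metric Lie algebras and quadratic extensions},
Transform. Groups \textbf{11} (2006), 87--131; arXiv:math/0312243.

\bibitem[MR]{MR} A.~Medina and P.~Revoy,
\emph{Alg\`ebres de Lie et produit scalaire invariant},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 553--561.

\bibitem[Na]{Na} K.~Naoi,
\emph{Multiloop Lie algebras and the construction of extended affine Lie algebras},
arXiv:0807.2019.

\bibitem[N1]{N1} E.~Neher, \emph{Lie tori},
C. R. Math. Acad. Sci. Soc. R. Can. \textbf{26} (2004), 84--89.

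\bibitem[N2]{N2} E.~Neher, \emph{Extended affine Lie algebras},
C. R. Math. Acad. Sci. Soc. R. Can. \textbf{26} (2004), 90--96.

\bibitem[Y]{Y} Y.~Yoshii,
\emph{Lie tori---a simple characterization of extended affine Lie algebras},
Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 739--762.

\end{thebibliography}

\end{document}
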